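# The optimal heat cost of decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pure decoherence conserves the energy of an open system, but it generally heats the environment. We determine how much of this heat is unavoidable when the dephasing channel is prescribed and the bath and coupling may be chosen freely. If the bath may absorb at most $Q_0$, the optimal diamond-norm error, for the hardest dephasing channels of arbitrary dimension, is exactly
$$1-(1-x)^3\Big(\sum_{k\ge1}\sqrt k\,x^{k-1}\Big)^2,\qquad x=e^{-Q_0/k_BT}.$$
Degenerate thermal bosonic modes, coupled through their phase operator, attain this value. No other environment does better, as we prove with a new trace-norm inequality for rectangular Gaussian matrices. A small error $\epsilon$ therefore costs $k_BT\ln[(3-2\sqrt2)/\epsilon]$. Constraining only the average heat saves less than $0.07\,k_BT$ as $\epsilon\to0$.

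## I. Introduction

An environment can destroy quantum superpositions without changing any population of the system. Popovic, Mitchison and Goold [1] showed that such pure decoherence nevertheless has a nontrivial heat distribution. It is a mixture of work distributions of cyclic processes, so that $\langle e^{-\beta Q}\rangle=1$ and $\langle Q\rangle\geq0$. Later studies examined other switching protocols, thermometry and spin environments [2–4]. In all of these the bath is given, which leaves open how much heat the decoherence itself demands.

Parts of the answer are known. Some dephasing channels cannot be generated by a maximally mixed environment [5], and quantum operations can dissipate more than Landauer's principle requires [6]. The heat of exactly implemented extremal operations was characterized in Ref. [7]. Alexander [8] recently found the up-front work cost of a class of extremal channels, with robustness bounds for errors that shrink with the dimension. At finite error $\epsilon$, Faist *et al.* [9] obtained a dimension-independent upper bound of order $\ln(1/\epsilon)$ on the net work cost of unital channels. Reference [8] notes the absence of a matching lower bound, and asks whether the single-shot net cost can be large, or even positive.

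In this article we find the exact worst-case trade-off between heat and accuracy for pure decoherence, at every value of the heat budget. We also replace $\langle Q\rangle\ge0$ by a lower bound that is asymptotically tight to within $0.07\,k_BT$. Neither result assumes weak coupling or a particular kind of bath.

## II. Pure decoherence

A system with energy eigenstates $|n\rangle$, $n=1,\dots,d$, is coupled for a time $t_f$ to a bath through $H_{SB}=\sum_n|n\rangle\langle n|\otimes V_n$. The bath has a discrete spectrum $E_a$ and a finite partition function $Z$. It starts uncorrelated with the system, in the Gibbs state $\rho$ with eigenvalues $\rho_a=e^{-\beta E_a}/Z$. Any auxiliary system is counted as part of the bath.

Conditioned on $|n\rangle$, the bath evolves by $U_n=e^{-i(H_B+V_n)t_f}$, where $\hbar=1$. For a finite bath, any family of unitaries arises in this way. Our lower bounds allow arbitrary unitaries $U_n$, so they also cover time-dependent couplings. In the frame rotating with the system Hamiltonian, the element $\rho_S^{mn}$ is multiplied by
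$$C'_{mn}=\mathrm{Tr}[U_m\rho U_n^\dagger].\tag{1}$$

A general dephasing channel $\mathcal D_C$ multiplies $\rho_S^{mn}$ by $C_{mn}=\langle v_n|v_m\rangle$, where the $v_n$ are unit vectors. We say that the process produces $C$ with error
$$\epsilon=\tfrac12\|\mathcal D_{C'}-\mathcal D_C\|_\diamond .\tag{2}$$

The following channels turn out to be the hardest. For an integer $r$, take vectors $v_n$ forming an $r^{-1/2}$-net of the unit sphere of $\mathbb C^r$, and call their Gram matrix $C^{(r)}$. The usual volume bound allows $d\le(1+2\sqrt r)^{2r}$, so $O(r\ln r)$ qubits suffice. Let $z\in\mathbb C^r$ be a standard complex Gaussian vector, with $\mathbb E\,\bar z_iz_j=\delta_{ij}$. Let $n(z)$ label the net point closest to $z/|z|$. Whenever we consider $C^{(r)}$, the initial populations of the system are $p_n=\mathrm{Prob}[n(z)=n]$.

## III. Average heat

Heat is the change in bath energy between projective measurements made before and after the interaction. For initial populations $p_n$, its distribution is [1]
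$$P(Q)=\sum_np_nP_n(Q),\qquad P_n(Q)=\sum_{a,b}\rho_a|\langle b|U_n|a\rangle|^2\,\delta(Q-E_b+E_a).\tag{3}$$

Consider any process that produces $C^{(r)}$ with error at most $\epsilon$, and suppose that $\eta=\epsilon+4/r\le1/2$. We prove in Appendix D that
$$\beta\langle Q\rangle\ \ge\ (1-2\eta)\ln\frac1\eta-\eta-\ln\frac{3+2\sqrt2}{\kappa},\qquad \kappa=\frac{(\ln5)^2}{4\ln2}\approx0.934 .\tag{4}$$

Let $\bar Q(\epsilon)$ be the infimum of the mean heats that suffice to produce every dephasing channel with error at most $\epsilon$, for all initial states. Taking $r\to\infty$ in Eq. (4), and using the bath of Sec. V for the upper bound, gives
$$-0.069-O\!\left(\epsilon\ln\frac1\epsilon\right)\ \le\ \beta\bar Q(\epsilon)-\ln\frac{3-2\sqrt2}{\epsilon}\ \le\ O(\epsilon).\tag{5}$$
The unavoidable heat thus diverges as $\epsilon\to0$. Landauer's bound gives no hint of this, since dephasing never lowers the entropy of the system.

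## IV. Heat distribution

When the budget applies to individual runs, the optimum can be found exactly. Fix $Q_0>0$ and define
$$x=e^{-\beta Q_0},\qquad K(x)=(1-x)^3\Big(\sum_{k=1}^\infty\sqrt k\,x^{k-1}\Big)^2 .\tag{6}$$

In Sec. V we show that, for every $C$ and every $\epsilon>1-K(x)$, a finite-dimensional bath produces $C$ with error at most $\epsilon$ while absorbing $Q\le Q_0$ in every run. Conversely, Appendices A–C show that every process producing $C^{(r)}$ with error $\epsilon$ obeys
$$\epsilon+\mathrm{Prob}(Q>Q_0)\ \ge\ 1-K(x)-\frac4r\tag{7}$$
for all $Q_0>0$ simultaneously. Together these statements give
$$\boxed{\ \sup_{d,\,C}\ \inf_{H_B,\{U_n\}}\Big[\epsilon+\max_n\mathrm{Prob}_n(Q>Q_0)\Big]=1-K\big(e^{-\beta Q_0}\big),\ }\tag{8}$$
where $\mathrm{Prob}_n$ refers to $P_n$. The value is the same if overruns of the budget are forbidden. Equations (7) and (8) are our main results.

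Several consequences follow. For a large budget, the series in Eq. (6) gives
$$1-K(x)=(3-2\sqrt2)\,x+O(x^2).\tag{9}$$
One Landauer unit, $Q_0=k_BT\ln2$, gives an optimal error of about $0.092$. As $Q_0\to0$, the error tends to $1-\pi/4$. The number $\pi/4$ is familiar from the complex little Grothendieck inequality [10], and Grothendieck's inequality has previously been linked to mixed-unitary dephasing [11].

The curve does not depend on the size of the system. A tensor product of dephasing channels is again a dephasing channel. Hence any number of copies can be produced for the same total heat, at the same total error.

The bound (7) is not special to energy-conserving couplings. It holds for any system–bath unitary whose reduced channel is within $\epsilon$ of $\mathcal D_{C^{(r)}}$. The same curve also governs the net purity consumed by noisy operations, with $\beta Q_0$ replaced by that purity in nats. Both extensions are proved in Appendix C. The second shows that the logarithmic scaling of Ref. [9] is necessary for a dimension-independent guarantee. For noisy operations, it also answers the question of Ref. [8]: the single-shot net cost can be arbitrarily large.

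## V. Qudit decoherence in a bosonic environment

We now construct the optimal environment. Let $C_{mn}=\langle v_n|v_m\rangle$ with $v_n\in\mathbb C^r$, where $r$ is now the rank of $C$. Take $r$ bosonic modes of equal frequency,
$$H_B=Q_0\sum_{i=1}^r\hat a_i^\dagger\hat a_i .\tag{10}$$
For a unit vector $v$, write $\hat a^\dagger(v)=\sum_iv_i\hat a_i^\dagger$. The Susskind–Glogower phase operator [12] of this mode is the isometry
$$S(v)=\hat a^\dagger(v)\big[1+\hat a^\dagger(v)\hat a(v)\big]^{-1/2}.\tag{11}$$
When the system is in $|n\rangle$ we apply $S(v_n)$, which adds exactly one quantum $Q_0$ to the bath.

To find the resulting channel, introduce the Hilbert–Schmidt vectors
$$\Psi_n=S(v_n)\rho^{1/2},\qquad \Lambda_n=\sqrt{1-x}\;\hat a^\dagger(v_n)\rho^{1/2},$$
so that $C'_{mn}=\langle\Psi_n,\Psi_m\rangle$. In any orthonormal basis of modes, the Gibbs state is a product of geometric distributions with ratio $x$. Decompose $\hat a(v_n)$ into $\langle v_n|v_m\rangle\hat a(v_m)$ and an orthogonal mode, which has zero mean. This gives
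$$\langle\Lambda_n,\Lambda_m\rangle=C_{mn},\qquad\langle\Lambda_n,\Psi_m\rangle=C_{mn}\sqrt{1-x}\,\Big\langle\sqrt{1+\hat a^\dagger\hat a}\Big\rangle=\sqrt{K(x)}\,C_{mn}.\tag{12}$$

The Gram matrix of the vectors $\Psi_n-\sqrt K\Lambda_n$ is therefore $C'-KC$. It is positive semidefinite, with diagonal entries $1-K$. Consequently
$$\mathcal D_{C'}=K\,\mathcal D_C+(1-K)\,\mathcal D_{C''}\tag{13}$$
for some dephasing channel $\mathcal D_{C''}$, and the error is at most $1-K(x)$. Separating a linear part from a positive remainder in this way goes back to Rietz's proof of Grothendieck's inequality [13].

It remains to replace the isometries by unitaries. Truncate the bath to at most $L$ quanta in total. On states with fewer than $L$ quanta let $U_n=S(v_n)$, and complete this map to a unitary in any way. States with $L$ quanta cannot gain energy, so $Q\le Q_0$ in every run. The thermal probability of having $L$ or more quanta vanishes as $L\to\infty$, so the matrix (1) converges to $C'$. This proves the achievability statement of Sec. IV. With Eq. (9), it also gives the upper bound in Eq. (5).

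## VI. Conclusions

Reference [1] established that decoherence is generically accompanied by heat. We have found how much of that heat survives an optimization over all environments. In the worst case it is fixed by the accuracy alone, through Eq. (8), and thermal bosons are optimal at every budget.

Equation (8) is a worst-case statement, and particular channels can be much cheaper. Qubit dephasing, for example, is a mixture of phase rotations and needs no heat. The optimal coupling is also nonlinear, so natural environments need not saturate the bound. Finally, the constant in the average heat is determined here only within the window of Eq. (5). Closing this window, and finding the optimum at fixed dimension, remain open.

## Appendix A: Linear part of the conditional evolution

In this appendix we show that an accurate realization of $C^{(r)}$ must be almost linear in $z$. Define
$$U(z)=U_{n(z)},\quad\Psi(z)=U(z)\rho^{1/2},\quad A_i=\mathbb E[\bar z_iU(z)],\quad Y_i=A_i\rho^{1/2},$$
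and let $w=\sum_i\mathrm{Tr}\,Y_i^\dagger Y_i$. We claim that
$$w\ge1-\epsilon-4/r.\tag{A1}$$

Embed the system isometrically in the space of square-integrable functions of $z$, by mapping $|n\rangle$ to $p_n^{-1/2}$ times the indicator function of $\{n(z)=n\}$. Let $\Pi$ be the projector onto the span of the orthonormal functions $z_1,\dots,z_r$.

For the input $\sum_n\sqrt{p_n}|n\rangle$, the actual output is purified by the function $\Psi(z)$. The expectation value of $\Pi$ in this output is $w$. The ideal output is purified by $v_{n(z)}$. Since $z/\sqrt r$ is linear, the ideal expectation value of $1-\Pi$ is at most
$$\mathbb E\Big|v_{n(z)}-\frac z{\sqrt r}\Big|^2\le\bigg(\frac1{\sqrt r}+\Big[\mathbb E\Big(\frac{|z|}{\sqrt r}-1\Big)^2\Big]^{1/2}\bigg)^2\le\frac4r .$$
The last step uses $(t-1)^2\le(t^2-1)^2$ for $t\ge0$ and $\mathrm{Var}(|z|^2/r)=1/r$. The two expectation values of $\Pi$ differ by at most $\epsilon$, which proves Eq. (A1).

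We also need the part of the heat distribution carried by the linear term,
$$\mu(Q)=\sum_{a,b}\mu_{ba}\,\delta(Q-E_b+E_a),\qquad\mu_{ba}=\sum_i|(Y_i)_{ba}|^2 .\tag{A2}$$
Its total mass is $w$. Bessel's inequality gives $\mu_{ba}\le\rho_a\,\mathbb E|U(z)_{ba}|^2$, so $\mu\le P$ as measures.

## Appendix B: Trace norm of a rectangular Gaussian matrix

Let $A_1,\dots,A_r$ be arbitrary complex $M\times N$ matrices with $M>N$. Put $X=\sum_iz_iA_i$ and $s=\sum_i\mathrm{Tr}A_i^\dagger A_i$, and in this appendix set $x=N/M$. We prove that
$$\Big(\mathbb E\,\mathrm{Tr}\sqrt{X^\dagger X}\Big)^2\le N\,s\,K(x).\tag{B1}$$

Gaussian integration by parts followed by Hölder's inequality is the standard route to noncommutative Khintchine inequalities [14]. To obtain the optimal constant, we apply it at a maximizer of the functional
$$J(A)=\mathbb E\,\mathrm{Tr}f(X^\dagger X),\qquad f(\zeta)=\int_0^1\frac{1-e^{-t\zeta}}t\,dt .$$
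The function $f$ is entire and satisfies $\zeta f'(\zeta)=1-e^{-\zeta}$. Let $\Phi(s)$ be the maximum of $J$ on the sphere $\sum_i\mathrm{Tr}A_i^\dagger A_i=s$, where $s>0$.

*Stationarity.* At a maximizer there is a real Lagrange multiplier $\lambda$ such that
$$\mathbb E\big[\bar z_iXf'(X^\dagger X)\big]=\lambda A_i .\tag{B2}$$
Write $\Gamma=\sum_iA_i^\dagger A_i$ and $\Gamma'=\sum_iA_iA_i^\dagger$. Multiply Eq. (B2) by $A_i^\dagger$ on the left or on the right and sum over $i$. This gives
$$\mathbb E\,e^{-X^\dagger X}=1-\lambda\Gamma,\qquad\mathbb E\,e^{-XX^\dagger}=1-\lambda\Gamma'.\tag{B3}$$
Hence $u=\lambda s/N=N^{-1}\mathbb E\,\mathrm{Tr}(1-e^{-X^\dagger X})$ lies in $(0,1)$. Since $\mathrm{Tr}\,\Gamma^2\ge s^2/N$ and $\mathrm{Tr}\,\Gamma'^2\ge s^2/M$, we obtain
$$\mathbb E\,\mathrm{Tr}\,\Gamma e^{-X^\dagger X}\le s(1-u),\qquad\mathbb E\,\mathrm{Tr}\,\Gamma'e^{-XX^\dagger}\le s(1-xu).\tag{B4}$$

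*Integration by parts.* We have $f'(\zeta)=\sum_{k\ge0}(-\zeta)^k/(k+1)!$ and
$$\partial_{z_i}\big[X(X^\dagger X)^k\big]=\sum_{j=0}^k(XX^\dagger)^jA_i(X^\dagger X)^{k-j}.$$
Using $\int_0^1\theta^j(1-\theta)^{k-j}d\theta=j!\,(k-j)!/(k+1)!$, the series sums to
$$\partial_{z_i}\big[Xf'(X^\dagger X)\big]=\int_0^1e^{-\theta XX^\dagger}A_i\,e^{-(1-\theta)X^\dagger X}\,d\theta ,$$
which is bounded. Apply the identity $\mathbb E[\bar z_iF]=\mathbb E[\partial_{z_i}F]$ to Eq. (B2), multiply by $A_i^\dagger$, take the trace and sum over $i$. The result is
$$\lambda s=\int_0^1d\theta\;\mathbb E\sum_{i,j,k}|(A_i)_{jk}|^2\,e^{-\theta\xi_j}e^{-(1-\theta)\zeta_k}.\tag{B5}$$
Here $\xi_j$ and $\zeta_k$ are the eigenvalues of $XX^\dagger$ and $X^\dagger X$, and the matrix elements are taken between the corresponding eigenvectors.

Apply Hölder's inequality to the expectation and the sums together, and then use Eq. (B4):
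$$\frac{Nu}s=\lambda\le\int_0^1(1-xu)^\theta(1-u)^{1-\theta}d\theta=\frac{(1-x)u}{\ln[(1-xu)/(1-u)]}.$$
With $y=(1-x)s/N$, this reads $(1-xu)/(1-u)\le e^y$. Equivalently,
$$u\le\frac{e^y-1}{e^y-x}=\sum_{k\ge1}\pi_k\big(1-e^{-ky}\big),\qquad\pi_k=(1-x)x^{k-1}.\tag{B6}$$
The thermal distribution of a bosonic mode has appeared on the right-hand side.

*Integration over $s$.* Define $\Phi_0(s)=N\sum_k\pi_kf\big(k(1-x)s/N\big)$. Then Eq. (B6) states that $\lambda\le\Phi_0'(s)$.

The function $\Phi$ is locally Lipschitz for $s>0$ and tends to zero as $s\to0$. If $A$ is a maximizer at $s$, the function $s'\mapsto J(\sqrt{s'/s}\,A)$ touches $\Phi$ from below at $s'=s$, and its derivative there is $\lambda$. Thus $\Phi'=\lambda\le\Phi_0'$ wherever $\Phi$ is differentiable, and so $\Phi\le\Phi_0$.

Finally, an integration by parts gives
$$\sqrt\zeta=\frac1{4\sqrt\pi}\int_0^\infty f(t\zeta)\,t^{-3/2}\,dt .$$
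For arbitrary $A$ we have $\mathbb E\,\mathrm{Tr}f(tX^\dagger X)\le\Phi_0(ts)$ for every $t>0$. Integrating this inequality with the weight above yields
$$\mathbb E\,\mathrm{Tr}\sqrt{X^\dagger X}\le N\sum_k\pi_k\sqrt{k(1-x)s/N}=\sqrt{NsK(x)},$$
which is Eq. (B1).

We use the inequality in the following form. Let $V(z)$ be an $M\times N$ matrix function with $\|V(z)\|\le1$, and take $A_i=\mathbb E[\bar z_iV(z)]$. Then $s=\mathbb E\,\mathrm{Tr}X^\dagger V\le\mathbb E\,\mathrm{Tr}\sqrt{X^\dagger X}$, and Eq. (B1) gives
$$\sum_i\big\|\mathbb E[\bar z_iV(z)]\big\|_2^2\le N\,K(N/M).\tag{B7}$$

## Appendix C: Lower bound for the heat distribution

Here we derive Eq. (7), with $x=e^{-\beta Q_0}$. We convert the Gibbs weights into a ratio of dimensions by slicing $\rho$ into spectral projectors, a device due to Connes [15].

Let $\Pi_t$ project onto the finitely many bath levels with $\rho_a>t$. For small $h>0$, define the contraction
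$$V(z)=\bigoplus_{j\ge1}\Pi_{xjh}\,U(z)\,\Pi_{jh},\tag{C1}$$
where the $j$th block maps the range of $\Pi_{jh}$ to the range of $\Pi_{xjh}$. Its domain has dimension $\sum_a\#\{j\ge1:jh<\rho_a\}\le1/h$. Likewise, its target has dimension at most $1/(xh)$. Padding with zeros, we regard $V$ as an $M\times N$ matrix with $N=\lceil1/h\rceil$ and $M=\lceil1/(xh)\rceil$.

The element $U(z)_{ba}$ occurs in one block for each $j$ with $jh<\min(\rho_a,\rho_b/x)$. Multiply Eq. (B7) by $h$ and let $h\to0$. Fatou's lemma and the continuity of $K$ give
$$\sum_{a,b}\sum_i|(A_i)_{ba}|^2\min(\rho_a,\rho_b/x)\le K(x).$$
In terms of Eq. (A2), this is
$$\int dQ\,\mu(Q)\min\big(1,e^{\beta(Q_0-Q)}\big)\le K(x).\tag{C2}$$
The minimum equals one for $Q\le Q_0$, and $\mu\le P$. Hence $w\le K(x)+\mathrm{Prob}(Q>Q_0)$. Together with Eq. (A1), this proves Eq. (7).

*General couplings.* For an arbitrary system–bath unitary $\mathcal U$, let $U_n=\langle n|\mathcal U|n\rangle$, which are contractions. Use the input $\sum_n\sqrt{p_n}|n\rangle|n\rangle$, whose second factor is a reference system. Apply the test of Appendix A inside the span of the vectors $|n\rangle|n\rangle$, with the test operator set to zero on the complement. The ideal output lies in this span. The actual output, compressed to it, has elements $\sqrt{p_mp_n}\,\mathrm{Tr}[U_m\rho U_n^\dagger]$. Equation (A1) therefore still holds. So does $\mu\le P$, because transitions that change $n$ only add to $P$. The derivation of Eq. (C2) used only $\|U(z)\|\le1$, so Eq. (7) follows.

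*Net purity.* Suppose that an isometry from $\mathbb C^d\otimes\mathbb C^N$ to $\mathbb C^d\otimes\mathbb C^M$, with $M>N$, acts on the system and a maximally mixed ancilla, which is then discarded. Such a noisy operation consumes a net purity of $\ln(M/N)$ nats. Its diagonal blocks are $M\times N$ contractions. The same test, combined with Eq. (B7), gives $\epsilon\ge1-K(N/M)-4/r$ for the target $C^{(r)}$.

Conversely, apply the slicing (C1), without padding, to the unitaries $U_n$ of Sec. V. Because $Q\le Q_0$, the resulting maps $V_n$ are isometries. As $h\to0$, we have $N/M\to x$ and $N^{-1}\mathrm{Tr}\,V_n^\dagger V_m\to\mathrm{Tr}[U_m\rho U_n^\dagger]$. The curve $1-K$ is thus attained in this setting too.

## Appendix D: Lower bound for the average heat

In this appendix we prove Eq. (4). Write $\Psi=Y+R$ with $Y=\sum_iz_iY_i$, and use the inner product $\langle F,G\rangle=\mathbb E\,\mathrm{Tr}F^\dagger G$. Then $R$ is orthogonal to all linear functions of $z$, and $\|R\|^2=1-w$. Moreover $\sum_iY_i^\dagger Y_i\le\rho$, since $\mathbb E\,\Psi^\dagger\Psi=\rho$.

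With $G_{kl}=Y_k^\dagger Y_l$, consider the quantity
$$\chi=\sum_{k,l}\sum_{a,b}\frac{2|(G_{kl})_{ab}|^2}{\rho_a+\rho_b},\tag{D1}$$
which has the form of the Bures metric [16]. We bound it from above by the error and from below by the heat.

*Upper bound.* Set $(T_{kl})_{ab}=2(G_{kl})_{ab}/(\rho_a+\rho_b)$ for $a,b\le L$, and zero otherwise. Let $\chi_L$ be the sum (D1) restricted to $a,b\le L$. The operator $T(z)=\sum_{k,l}(\bar z_kz_l-\delta_{kl})T_{kl}$ is Hermitian and has zero mean. Wick's theorem gives
$$\mathbb E\,\mathrm{Tr}\,TY^\dagger Y=\chi_L,\qquad\|\Psi T\|^2=\sum_{k,l}\mathrm{Tr}\,\rho\,T_{kl}T_{lk}=\chi_L .$$
Unitarity implies $\rho=\Psi^\dagger\Psi=Y^\dagger Y+Y^\dagger R+R^\dagger\Psi$ for every $z$. Since $\mathbb E\,\mathrm{Tr}\,T\rho=0$, it follows that
$$\chi_L=-\langle YT,R\rangle-\langle R,\Psi T\rangle.\tag{D2}$$

Up to a linear function, which is orthogonal to $R$, the product $YT$ equals $\sum_{i,k,l}\varphi_{ikl}Y_iT_{kl}$, where
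$$\varphi_{ikl}=z_i\bar z_kz_l-\delta_{ik}z_l-\delta_{kl}z_i .$$
These polynomials satisfy $\mathbb E\,\bar\varphi_{i'k'l'}\varphi_{ikl}=\delta_{kk'}(\delta_{ii'}\delta_{ll'}+\delta_{il'}\delta_{li'})$. By the Cauchy–Schwarz inequality, the squared norm of the cubic term is at most
$$2\sum_{i,k,l}\|Y_iT_{kl}\|_2^2\le2\sum_{k,l}\mathrm{Tr}\,\rho\,T_{kl}T_{lk}=2\chi_L .$$
Equation (D2) then gives $\chi_L\le(1+\sqrt2)\sqrt{(1-w)\chi_L}$. Letting $L\to\infty$, we obtain
$$\chi\le(3+2\sqrt2)(1-w).\tag{D3}$$

*Lower bound.* Writing $(\rho_a+\rho_b)^{-1}=\int_0^\infty e^{-t(\rho_a+\rho_b)}dt$ and keeping only diagonal elements gives
$$\chi=2\int_0^\infty\mathrm{Tr}\Big[\Big(\sum_iY_ie^{-t\rho}Y_i^\dagger\Big)^2\Big]dt\ \ge\ 2\sum_b\int_0^\infty\Big(\sum_a\mu_{ba}e^{-t\rho_a}\Big)^2dt .$$
Substitute $t\to t/\rho_b$ in the $b$th term, and apply the Cauchy–Schwarz inequality with $\sum_b\rho_b=1$. This yields
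$$\chi\ge2\int_0^\infty g(t)^2dt,\qquad g(t)=\int dQ\,\mu(Q)\exp\big(-te^{\beta Q}\big).\tag{D4}$$

The negative part of $Q$ is integrable, because $\langle e^{-\beta Q}\rangle=1$. We may therefore assume that $\langle|Q|\rangle$ is finite, since otherwise $\langle Q\rangle=+\infty$. Define
$$q=\frac\beta w\int dQ\,\mu(Q)\,Q,\qquad\sigma=4e^q,\qquad\psi(t)=\frac{1-e^{-\sigma t}}t .$$
Then $\int_0^\infty\psi^2dt=2\sigma\ln2$. The function $\ln(1+\sigma e^{-\beta Q})$ is convex in $Q$, so Jensen's inequality gives
$$\int_0^\infty g\psi\,dt=\int dQ\,\mu(Q)\ln\big(1+\sigma e^{-\beta Q}\big)\ge w\ln5 .$$
A further use of the Cauchy–Schwarz inequality in Eq. (D4) gives
$$\chi\ge\kappa\,w^2e^{-q}.\tag{D5}$$

*Combination.* Put $\delta=1-w$. Equations (A1), (D3) and (D5) show that $0<\delta\le\eta$. They also give
$$q\ge\ln(1/\delta)-c+2\ln w,\qquad c=\ln\frac{3+2\sqrt2}\kappa>1 .$$
The remaining measure $P-\mu$ is nonnegative and has mass $\delta$. By the fluctuation relation, its integral of $e^{-\beta Q}$ is at most one. Jensen's inequality then shows that it contributes at least $\delta\ln\delta$ to $\beta\langle Q\rangle$. Using $w\ln w\ge-\delta$, we find
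$$\beta\langle Q\rangle\ge wq+\delta\ln\delta\ge(1-2\delta)\ln\frac1\delta-\delta-c .$$
The right-hand side decreases with $\delta$ on $(0,1/2]$. We may therefore replace $\delta$ by $\eta$, which proves Eq. (4).
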